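\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\title{\bf The number of colors needed for the vertices and faces of a map on a surface of large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\renewcommand*{\proofname}{\bf Proof}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}

\def\q#1.{{\bf #1.}}
\def\ch{{\rm ch}}
\def\ex{{\rm ex}}
\def\Z{{\mathbb Z}}

\centerline{\sc Abstract}
Let $S$ be a closed surface of Euler genus $g\ge 2$. We prove that the vertices and faces of any map on~$S$ can be colored with $\lfloor 4+\sqrt{8g+1}\rfloor$ colors, even from lists, so that adjacent or incident elements get different colors. For all but finitely many surfaces, orientable or not, we construct a map that needs this many colors.

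The last section gives a consequence for embeddings of complete graphs in which every face is bounded by a Hamilton cycle.

\section{\bf Introduction}

All surfaces are compact, connected and without boundary. A surface of Euler characteristic~$\chi$ has {\it Euler genus} $g=2-\chi$. A {\it map} is a graph, possibly with loops and multiple edges, embedded in a surface so that every face is an open disc. We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of a graph~$G$.

\begin{defin}
$1)$ For a map $M$, let $C(M)$ be the simple graph whose vertices are the vertices and the faces of~$M$. Two distinct elements are joined in $C(M)$ if they are adjacent vertices, faces with a common edge, or a vertex and a face incident with it.

$2)$ The {\it vertex-face chromatic number} $\chi_{vf}(S)$ of a surface~$S$ is the largest chromatic number of $C(M)$ over all maps $M$ on~$S$. The largest list chromatic number of $C(M)$ is denoted by $\ch_{vf}(S)$.
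\end{defin}

If only the vertices, or only the faces, are colored, then the number of colors is given by the Map Color Theorem of Ringel and Youngs. The simultaneous problem was posed for the sphere by Ringel~\cite{R65}, and Borodin~\cite{B} proved that the answer there is~6.

The graph $C(M)$ can be drawn on~$S$ with at most one crossing on each edge. Indeed, put a point in every face, join it to the corners of this face, and draw the dual edges. By Euler's formula, a simple graph~$H$ with $v(H)\ge3$ that has such a drawing satisfies
\begin{equation}
\label{e4}
e(H)\le 4(v(H)-2+g),
\end{equation}
see~\cite{R81,AM}. For $g\ge1$ this leads to Ringel's bound
$$\chi_{vf}(S)\le R(g)=\left\lfloor {9+\sqrt{32g+17}\over 2}\right\rfloor .$$
For arbitrary graphs drawn with at most one crossing per edge, $R(g)$ is within~1 of the truth on nonorientable surfaces of large genus~\cite{Ko12}. This gives no lower bound on $\chi_{vf}(S)$, since such a drawing need not come from a map.

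The work closest to ours is that of Korzhik~\cite{Ko10}. He obtained an upper bound on $\chi_{vf}(S)$ that is less than $R(g)$ by one for about $5/12$ of all surfaces, and he suggested that this bound is tight. We find the exact value of $\chi_{vf}(S)$ for every surface of sufficiently large genus. It equals $R(g)-1$ for a set of genera of density~$1/2$, and $R(g)$ otherwise. The examples rely on a decomposition theorem of Keevash~\cite{K}, which is stated in section~\ref{sdec}.

\begin{thm}
\label{main}
Let $S$ be a surface of Euler genus $g$, and let $\beta(g)=\lfloor 4+\sqrt{8g+1}\rfloor$.

$1)$ If $g\ge2$, then $\chi_{vf}(S)\le \ch_{vf}(S)\le\beta(g)$.

$2)$ There is a constant $g_0$ such that for $g\ge g_0$ the surface $S$ carries a map $M$ with $K_{\beta(g)}\subseteq C(M)$. Hence $\chi_{vf}(S)=\ch_{vf}(S)=\beta(g)$ for $g\ge g_0$.
\end{thm}

\section{\bf Maps and quadrangulations}

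\begin{defin}
A {\it quadrangulation} is a map whose vertices are properly colored black and white and whose faces are bounded by cycles on four distinct vertices. Multiple edges are allowed. Each face has two {\it diagonals}, a black one and a white one. A quadrangulation is {\it complete} if any two of its vertices are joined by an edge or by a diagonal.
\end{defin}

The black diagonals of a quadrangulation $Q$ form a map $M(Q)$ on the same surface. Every face of $M(Q)$ contains exactly one white vertex. Thus the vertices of $C(M(Q))$ are the vertices of~$Q$, and two of them are adjacent exactly when they are joined by an edge or a diagonal of~$Q$. A quadrangulation with $n$ vertices and $f$ faces has $2f$ edges, so its Euler genus is $f-n+2$.

The following statement is proved in section~\ref{sex}.

\begin{thm}
\label{quad}
Let $n$ be sufficiently large, $a=\lceil n/2\rceil$, $b=\lfloor n/2\rfloor$, and let $f$ be an integer with $ab\le 2f\le ab+3$. Then there is a nonorientable complete quadrangulation with $a$ black vertices, $b$ white vertices and $f$ faces. If $f\equiv n\pmod 2$, then there is also an orientable one.
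\end{thm}

Let us deduce item~2 of theorem~\ref{main} from it. Put $n=\beta(g)$ and $f'=g+n-2$. Since $(n-4)^2\le 8g+1$, we have
$$(a-2)(b-2)=\lfloor (n-4)^2/4\rfloor\le 2g,$$
that is, $ab\le 2f'$. Hence there is $f\le f'$ with $f\equiv f'\pmod2$ and $ab\le 2f\le ab+3$. If $S$ is orientable, then $g$ is even and $f\equiv n\pmod 2$.

Take a quadrangulation $Q$ from theorem~\ref{quad} that is orientable if and only if $S$ is. Then $C(M(Q))=K_n$, and $S$ is obtained from the surface of~$Q$ by adding $(f'-f)/2$ handles. A handle can be added in a corner of a face of $M(Q)$, together with two loops that keep this face a disc. No adjacency or incidence is lost, and we obtain the required map.

\section{\bf Proof of the bound}

\begin{lem}
\label{lclique}
Let $M$ be a map of Euler genus $g$ and let $K_n\subseteq C(M)$, where $n\ge4$. Then $(n-4)^2\le 8g+1$.
\end{lem}

\begin{proof}
Let the clique consist of $a$ vertices and $b$ faces. Passing to the dual map if necessary, we may assume that $a\ge b$. Put a point in each of the $b$ faces and join it inside this face to the $a$ vertices. Together with the edges of $M$, this gives an embedding of the graph $K_n-E(K_b)$.

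\smallskip
\q1. {\it Let $a-b\le1$.} Euler's formula for the subgraph $K_{a,b}$ gives
$$(n^2-1)/4\le ab\le 2(n-2+g),$$
which is the required inequality.

\smallskip
\q2. {\it Let $a-b\ge2$.} Then $b\le (n-2)/2$, and Euler's formula gives
$$3(n-2+g)\ge \binom n2-\binom b2\ge \binom n2-{(n-2)(n-4)\over 8}.$$
Hence $24g\ge 3(n-4)^2+2n-8\ge 3(n-4)^2$.
\end{proof}

Now we prove item~1 of theorem~\ref{main}. Put $n=\beta(g)+1$. Then $n\ge9$ and $(n-4)^2>8g+1$. Suppose that $C(M)$ cannot be colored from some lists of size $n-1$, and let $H$ be a minimal subgraph that cannot be colored from them. All degrees in $H$ are at least $n-1$, and $H$ contains no $K_n$ by lemma~\ref{lclique}. Therefore $v(H)\ge n+1$.

Kostochka and Stiebitz~\cite{KS} proved that, for $n\ge4$, such a minimal graph without $K_n$ satisfies $2e(H)\ge (n-1)v(H)+n-3$. Together with~(\ref{e4}), this gives
$$8g-16\ge (n-9)v(H)+n-3\ge (n-9)(n+1)+n-3 .$$
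Thus $(n-4)^2\le 8g+12-n\le 8g+3$. A square is not congruent to 2 or~3 modulo~8, so $(n-4)^2\le 8g+1$. This contradiction proves the bound.

\section{\bf Extremal examples}
\label{sex}

Here we prove theorem~\ref{quad}. General results on designs provide collections of quadrangles whose edges and diagonals cover prescribed pairs. However, the quadrangles at a vertex may then form many cycles, while on a surface they must form one. We therefore start with a {\it frame}, in which the faces at each vertex already form one cycle, and replace all its faces by {\it patches}. Any choice of patches gives a surface, so only the covering of pairs remains to be arranged.

The frame consists of quadrangular embeddings of complete bipartite graphs, which go back to Ringel~\cite{R65b}. Gluing along faces is a standard way to build embeddings, see for example~\cite{GGS}. The encoding of a design by a decomposition of an edge-colored graph follows Lamken and Wilson~\cite{LW}.

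{\sf In this section a color is black or white. A pair of vertices is called {\it inner} if they have the same color, and {\it cross} otherwise.}

For a multigraph $G$ on black and white vertices, the {\it excess} $\ex_G(v)$ is the number of inner edges at~$v$ minus the number of cross edges at~$v$.

\subsection{Patches}

Let $P$ be a quadrangulation in which some faces are declared to be {\it windows}. A vertex lying on no window is a {\it hub}. The two black vertices of a window form a {\it couple}, and so do the two white vertices. The {\it links} of $P$ are the edges lying on no window and the diagonals of the faces that are not windows. We call $P$ a {\it patch} if two conditions hold.

\medskip
$1^\circ$. {\it The windows are pairwise vertex-disjoint.}

\medskip
$2^\circ$. {\it No link has both ends in one window, and any two couples are joined by at most one link.}

\medskip
A vertex of degree $d$ on a window meets $d-1$ inner links and $d-2$ cross links. Thus {\sf every vertex of a window has excess~1 in the graph of links.} If $P$ has $w$ windows, $h$ hubs and $c$ cross links, then it has $4w+h$ vertices and $4w+c$ edges. Denoting its Euler characteristic by $\chi(P)$, we get
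\begin{equation}
\label{epar}
c=4w+2h-2\chi(P).
\end{equation}

For $p\in\{3,4\}$ let $T_p$ be the square grid $\Z_{2p}\times\Z_{2p}$ on the torus, with the windows $\{2i,2i+1\}\times\{2j,2j+1\}$. Two horizontally or vertically consecutive windows are joined by four links, one for each choice of a couple in both. Two diagonally consecutive windows are joined by one link. So $T_p$ is a patch. A face of $T_p$ that meets four different windows is called a {\it corner face}.

A {\it ring} between cycles $u_1\dots u_l$ and $v_1\dots v_l$ consists of the $l$ quadrangles $u_ju_{j+1}v_{j+1}v_j$.

\begin{lem}
\label{lcomp}
There is an absolute constant $\Delta$ with the following property. Let $Q$ be a quadrangulation without multiple edges in which some faces are marked, and let the diagonals of the unmarked faces be pairwise distinct. Then there is a patch $P$ with $V(Q)\subseteq V(P)$, whose surface is obtained from that of $Q$ by adding orientable handles, such that the following statements hold.

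$1)$ The hubs of $P$ are the vertices of $Q$ lying on no marked face. Each window contains at most one vertex of $Q$. Call it {\em old} if it contains one, and {\em new} otherwise.

$2)$ The links that meet no new window are exactly the edges of $Q$ and the diagonals of its unmarked faces. No other link meets a hub.

$3)$ Each new window belongs to a marked face, and at most $\Delta$ of them belong to the same face. A new window meets at most $\Delta$ links, and every old window linked to it contains a vertex of its marked face.
\end{lem}

\begin{proof}
We first subdivide the marked faces and call some of the new faces {\it sockets}. For each vertex $v$ of $Q$ lying on a marked face, choose one such face. Treat these vertices in turn. Take a current face $vxyz$ at $v$ inside the chosen face. Draw in it a cycle $vpqr$ with three new vertices, and the edges $xq$ and $zq$. We get the faces $vpqr$, $vxqp$, $vrqz$ and $xyzq$. The first of them is a socket.

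After that, consider each face inside a marked face (or equal to it) that is not a socket. Put a new 4-cycle in it and join this cycle to the boundary by a ring. The face bounded by the new cycle is a socket too.

The resulting quadrangulation $Q'$ has no multiple edges, and each marked face is divided into a bounded number of faces. The sockets are disjoint, each contains at most one vertex of~$Q$, and they cover all vertices except those lying on no marked face of~$Q$. The other faces of $Q'$ are the unmarked faces and the faces of the rings. Their diagonals are pairwise distinct, and none of these diagonals joins two vertices of one socket.

For each socket take a copy of $T_3$. Remove the socket and a corner face of this copy, and identify their boundaries, respecting the colors. This gives~$P$. Its windows are those of the copies of~$T_3$, and a window belongs to the marked face containing the corresponding socket.

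Each window contains at most one vertex of~$Q'$. Hence two links coming from $Q'$ cannot join the same two couples. The same is true for two links coming from the tori. A link of $Q'$ between two windows of one torus is an edge of the socket, so it is itself a link of this torus. This proves~$2^\circ$. Each torus has at most one old window, and every diagonal of a ring has an end outside~$Q$. Now items 1--3 follow from the construction.
\end{proof}

{\sf From now on $k$ is a fixed integer with $k>\Delta$ and $k\ge100$.}

\begin{defin}
A {\it labelling} of a patch gives each vertex other than a hub an {\it index} in $\{1,\dots,k\}$ and a {\it parity} in $\{0,1\}$, subject to conditions $3^\circ$--$5^\circ$ below. An orientable patch is always taken with an orientation. The {\it class} of a vertex is the triple of its color, index and parity.
\end{defin}

$3^\circ$. {\it The vertices of a window have the same index. The vertices of a couple have different parities.}

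\medskip
$4^\circ$. {\it A cross link between two windows joins vertices of different indices.}

\medskip
$5^\circ$. {\it If the patch is oriented, then on the oriented boundary of a window the edges with ends of equal parity run from white to black.}

\begin{rem}
\label{rlab}
Conditions $3^\circ$ and $5^\circ$ allow us to prescribe the class of one vertex in each window. In lemma~\ref{lcomp}, prescribe the classes of the vertices of $Q$ other than hubs, so that adjacent ones have different indices. This extends to a labelling of $P$, since the indices of the new windows can be chosen greedily.
\end{rem}

\subsection{The frame}

Take a set $A$ of $a$ black vertices and a set $B$ of $b$ white vertices. In each of these sets that has odd size, call one vertex a {\it hub}. Divide the other vertices into sets $A_1,\dots,A_k\subset A$ and $B_1,\dots,B_k\subset B$ of even sizes $2N+O(1)$, where $N=\lfloor n/(4k)\rfloor$. The vertices of $A_i\cup B_i$ have index~$i$.

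Arrange each of these $2k$ sets in a cycle and give its vertices the parities 0 and~1 alternately. The pairs of consecutive vertices form two perfect matchings $M_1$ and~$M_2$.

The edges of the {\it frame} are all pairs between $A_i$ and $B_i$, for every~$i$. Its {\it faces of kind}~$s$ are the 4-cycles on the sets $X\cup Y$, where $X\subset A_i$ and $Y\subset B_i$ are pairs of~$M_s$. Every edge lies in one face of each kind. The faces at a vertex of $A_i$ correspond to the pairs of consecutive vertices of $B_i$, so they form one cycle. The same holds for a vertex of~$B_i$. Thus the frame is a disjoint union of $k$ surfaces.

Orient the faces of kind~1 so that the edges with ends of equal parity run from black to white, and the faces of kind~2 in the opposite way. Each edge is then traversed once in each direction. {\sf Whenever we deal with kind~2, we interchange the two parities on white vertices.} With this convention the two kinds obey the same rule.

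Next we fix the multigraph $\Gamma$ of the pairs to be covered. Start with the complete graph on $A\cup B$ and put $r=2f-ab\le3$. Double $r$ cross edges whose $2r$ ends are not hubs and have different indices. Call these ends {\it special}. Then double the following inner edges.

\smallskip
\q{a}. {\it If $a=b$}, then $r\equiv a\pmod 2$. In each color, take $r$ disjoint paths of length~2 centered at the special vertices, and a perfect matching of the other $a-3r$ vertices.

\smallskip
\q{b}. {\it If $a=b+1$}, then $r\in\{0,2\}$. If $r=2$, take in each color the edge between the two special vertices. Take also a Hamilton cycle on $B$ avoiding the edge just chosen, if there is one.

\smallskip
By Dirac's theorem on Hamilton cycles, this can be done so that no doubled edge joins two vertices of the same index. The multigraph $\Gamma$ has $2f$ cross edges, and $\ex_\Gamma(v)=0$ for all~$v$. Every vertex meets $O(1)$ doubled edges. A hub meets at most two, and they are inner.

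\begin{defin}
A {\it placement of kind} $s$ of a labelled patch $P$ is a mapping $V(P)\to A\cup B$, not necessarily injective, that takes hubs to hubs of the same color, preserves the classes of the other vertices, and takes couples to pairs of~$M_s$. It takes each window onto a face of kind~$s$.
\end{defin}

\begin{lem}
\label{lglue}
Suppose that several labelled patches are placed so that each face of the frame is the image of exactly one window, and each hub is the image of exactly one vertex. Suppose that the edges of the frame and the images of all links together form the multigraph~$\Gamma$. Then there is a complete quadrangulation on $A\cup B$ with $f$ faces. It is orientable if and only if all the patches are.
\end{lem}

\begin{proof}
Remove the interiors of all windows and of all faces of the frame. Identify the boundary of each window with its image.

Let $v$ be a vertex of the frame. Each face at $v$ is replaced by the sequence of the remaining faces around the corresponding vertex of a patch. This sequence begins and ends at the same two edges as the removed face. So the faces at $v$ still form one cycle. The faces at a hub do not change. Hence we get a surface, whose edges and diagonals are the cross and the inner edges of~$\Gamma$. It is connected and has $2f$ edges. Every face has four distinct vertices, since $\Gamma$ has no loops.

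By $5^\circ$, a window of an oriented patch and its image have opposite orientations. So if all patches are oriented, their orientations agree along the edges of the frame. A nonorientable patch contains a one-sided closed curve avoiding the windows, and this curve survives.
\end{proof}

\subsection{The hubs}

One patch will contain all the hubs and will decide orientability.

\begin{lem}
\label{lhub}
Let $\gamma\in\{0,1,2\}$ and let $n$ be large. There is a labelled patch $P_0$ with $\chi(P_0)\equiv\gamma\pmod 2$, orientable only for $\gamma=0$, that has a placement of kind~$1$ with the following properties.

$1)$ Each hub is the image of exactly one vertex, and the windows go to distinct faces.

$2)$ The links go to distinct edges of $\Gamma$ outside the frame, including all edges at the hubs.

$3)$ Every vertex of the frame meets $O(\sqrt n)$ of these faces and edges.
\end{lem}

\begin{proof}
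\q1. {\it A disc around the hubs.}

\noindent
Suppose that there is a hub. Take a quadrangulated disc $D$ whose interior vertices are the hubs and in which every face contains a hub. The degree of a hub in $D$ is the number of cross edges of $\Gamma$ at it. If there are two hubs, then they are adjacent and have exactly two common faces. In every face with only one hub, call the vertex opposite to the hub a {\it tip}. The vertices of the boundary cycle of $D$ are distinct, and we now choose their images.

For each hub, map its neighbors on the boundary bijectively onto the vertices of the frame that have their color. If there are two hubs, do this so that the boundary edges of the two common faces join vertices of different indices. The diagonals of $D$ that avoid the hubs join consecutive neighbors of a hub, so they have distinct images.

Now treat the hubs in turn. Since $\ex_\Gamma(h)=0$, the tips opposite to a hub $h$ are as many as the inner edges of $\Gamma$ at~$h$ that are not yet images of diagonals. We match these tips with these edges, and map each tip to the other end of its edge. We require that the two boundary edges at a tip join vertices of different indices and do not repeat the image of any other boundary edge.

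First assign one copy of each inner edge at $h$ that still has two unused copies. There are at most two of them, and almost all tips are suitable. The remaining edges have distinct ends, so the remaining choices do not conflict with each other. Every tip and every edge has at most $(2/k)b+O(1)$ forbidden partners out of $b-O(1)$. Hall's theorem gives the matching.

\smallskip
\q2. {\it The patch.}

\noindent
Attach a ring to the boundary of~$D$. Close it by a disc divided into quadrangles by parallel chords. Then, $\gamma$ times, take the connected sum along a face disjoint from~$D$ with the quadrangular embedding of $K_{3,4}$ in the projective plane. Mark all faces outside~$D$. If there are no hubs, do the same with $D$ a single face, mark this face too, and prescribe no images.

We get a quadrangulation $Q$ with $O(n)$ vertices, in which all degrees except those of the hubs are less than~$k$. Give the boundary vertices of~$D$ the classes of their images. Give classes to the other vertices greedily, so that adjacent vertices have different indices. Lemma~\ref{lcomp} and remark~\ref{rlab} give a labelled patch~$P_0$ of the required topological type.

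\smallskip
\q3. {\it The placement.}

\noindent
Let $K$ be the graph on the couples of~$P_0$, in which two couples are adjacent if they are joined by a link or form a window. It has $O(n)$ vertices and bounded degrees. A couple containing a vertex whose image was chosen in step~1 is {\it fixed}: it must go to the pair of $M_1$ containing this image. The other couples are {\it free}. By lemma~\ref{lcomp}, the links between fixed couples and the links at hubs are the edges and diagonals of~$D$. They were handled in step~1.

A marked face contains at most two vertices with prescribed images, and they have different colors. A vertex of $Q$ outside $D$ has at most one neighbor in~$D$. Hence, by lemma~\ref{lcomp}, the fixed neighbors in $K$ of a free couple have distinct images.

Place the free couples one by one. For a couple $Z$ choose a pair $X\in M_1$ of the proper color and index such that
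\begin{itemize}
\item $X$ has been used fewer than $\sqrt n$ times;
\item $X$ is not the image of a placed couple at distance at most 2 from $Z$ in~$K$;
\item if $Y$ is the image of a placed neighbor of~$Z$, then $XY$ is not yet the image of an edge of~$K$.
\end{itemize}
These rules exclude $O(\sqrt n)$ of the $N+O(1)$ candidates. Every edge of $K$ with a free end goes to two distinct pairs, and no other edge of $K$ goes to the same two pairs. Together with~$4^\circ$, this proves the lemma.
\end{proof}

\subsection{Decomposition into patches}
\label{sdec}

Fix finitely many {\it parts} and finitely many {\it types} of edges. Each type is attached to two parts, possibly equal. A type inside one part is either directed or undirected. In a {\it typed graph} each vertex lies in a part, and each edge has a type attached to the parts of its ends. There are no loops, and parallel edges must differ in type or direction.

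The {\it count vector} $\mathbf c(G)$ lists the numbers of edges of each type. The {\it degree vector} of a vertex lists the numbers of edges of each type at this vertex, with incoming and outgoing edges counted separately for a directed type.

\begin{thm}[Keevash]
\label{tk}
Let $\cal H$ be a finite family of typed graphs, in each of which any two vertices are joined by at most one edge. Fix a number $p_\tau\in(0,1]$ for each type~$\tau$. Let $G=G_N$ be typed graphs with parts of size $(1+o(1))N$, satisfying the following conditions as $N\to\infty$.

{\rm (K1)} Fix $j$. Take a part and $j$ distinct requirements, each possible for this part, of the form ``to be joined to a given vertex by an edge of a given type and direction''. If the types are $\tau_1,\dots,\tau_j$, then $(p_{\tau_1}\cdots p_{\tau_j}+o(1))N$ vertices of the part meet all the requirements, uniformly over all such choices.

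{\rm (K2)} $\mathbf c(G)/N^2\to\sum_{H\in\cal H}\lambda_H\mathbf c(H)$, where all $\lambda_H$ are positive constants.

{\rm (K3)} $\mathbf c(G)$ is an integer combination of the vectors $\mathbf c(H)$. The degree vector of each vertex of $G$ is an integer combination of the degree vectors of vertices of the same part in the graphs of~$\cal H$.

Then for large $N$ the edges of $G$ can be partitioned into copies of graphs of~$\cal H$, preserving parts, types and directions.
\end{thm}

This is a special case of \cite[Theorem 7.4]{K} with edges of size~2, which in turn rests on~\cite{K2}. To match the terminology there, add isolated vertices so that all graphs of $\cal H$ have the same vertex set and the same parts. The family is canonical, because two vertices carry at most one edge. Condition (K1) gives extendability. It also shows that all edges of one type lie in asymptotically the same number of embeddings of a given~$H$. So if the weight $\lambda_HN^2$ is spread evenly over these embeddings, then by (K2) each edge gets the total weight $1+o(1)$. This is regularity. Finally, (K3) is divisibility for sets of size 0 and~1. For sets of size~2 divisibility is automatic, since by (K1) and (K2) every type occurs in~$\cal H$.

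In our case there are $2k$ parts, one for each color and index. For each index there is a {\it window type} between its two parts, with $p_\tau=1$. A {\it link type} is an unordered pair of classes, possibly equal, other than a pair of opposite colors and the same index. For link types $p_\tau=1/2$. The pair of two different classes of one part is directed, from parity~0 to parity~1.

A labelled patch without hubs is a typed graph: its vertices are the couples, and its edges are the windows and the links. By $2^\circ$, two vertices carry at most one edge. We need two more patches besides $T_3$ and $T_4$.

\smallskip
{\it The patch $T^*$.} Take two copies of $T_3$, remove a corner face from each, and join the boundaries $u_1u_2u_3u_4$ and $v_1v_2v_3v_4$ by a ring. The window of $u_1$ is joined to that of $v_1$ by a single link, which is cross. It is joined to that of $v_2$ by a single link, which is inner.

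\smallskip
{\it The patch $P^*$.} Let $d\ge4$ be even. The squares of the $d$-dimensional cube in the directions $j,j+1$ modulo~$d$ form an orientable quadrangulation~\cite{R55}: the rotation is $(1,\dots,d)$ at black vertices and the reverse at white ones. All its diagonals are distinct. Mark the squares in the directions $1,2$, which cover all vertices, and apply lemma~\ref{lcomp}. The constant $d$ is chosen in lemma~\ref{lreg}.

\smallskip
{\sf Let $\cal H$ consist of $T_3$, $T_4$, $T^*$ and $P^*$, with both colorings, both orientations and all labellings.}

\subsubsection{Divisibility}

A count vector may be viewed as numbers $w_1,\dots,w_k$ of windows together with a multigraph on the classes, in which a loop counts twice in the degree. Call it {\it balanced} if every class of index $i$ has excess $w_i$, and the number of cross edges is divisible by~4.

A degree vector of a couple consists of a number $w$ of windows and, for each of the two parities, the numbers of links from the vertex of this parity to each class. Call it {\it balanced} if both vertices have excess~$w$. By~(\ref{epar}) and the observation before it, all count vectors and degree vectors in~$\cal H$ are balanced.

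\begin{lem}
\label{ldiv}
$1)$ Every balanced degree vector is an integer combination of degree vectors of the same part in $\cal H$.

$2)$ Every balanced count vector is an integer combination of count vectors of $\cal H$.
\end{lem}

\begin{proof}
In $T_3$ and $T^*$ a window has cross links to at most five other windows. So we can label all windows except one or two, avoiding any four given indices, and then vary the labels of the excepted windows.

\smallskip
1) Give the vertex $u_1$ of $T^*$ either class of the part in question. Changing the label of the window of $v_1$ moves one cross link at $u_1$ from any permitted class to any other. It changes nothing else in the degree vector of the couple of~$u_1$. The window of $v_2$ does the same for one inner link.

Modulo these differences, a balanced vector is determined by $(w,x_0,x_1)$, where $x_p$ is the number of cross links at the vertex of parity~$p$. The patches $T_3$ and $T^*$ give $(1,2,2)$, $(1,3,2)$ and $(1,2,3)$, and these generate~$\Z^3$.

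\smallskip
2) Write $[\sigma\tau]$ for one link between the classes $\sigma$ and~$\tau$. Let $u_1$ have class $\sigma$ or $\sigma'$ and, independently, let $v_1$ (or $v_2$) have class $\tau$ or~$\tau'$. The alternating sum of the four count vectors is
\begin{equation}
\label{esw}
[\sigma\tau]-[\sigma'\tau]-[\sigma\tau']+[\sigma'\tau'].
\end{equation}
We obtain this vector whenever $\sigma,\sigma'$ have one color, $\tau,\tau'$ have one color, and all four pairs are link types.

The vectors~(\ref{esw}) generate all integer vectors in which the $w_i$ and all inner and cross degrees vanish. Indeed, inside one color they allow us to move all edges to a star with a loop at its center. Such a vector with zero degrees is zero. A cross vector with zero degrees is a sum of closed walks with alternating signs. Any three classes of one color form link types with a common class of the other color. So, modulo~(\ref{esw}), four consecutive edges of a walk can be replaced by two, and every closed walk reduces to zero.

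Hence, modulo~(\ref{esw}), a balanced vector is determined by the numbers $w_i$ and the cross degrees $x_\sigma$ of the classes. In these coordinates let $t_i$ have $w_i=1$, $x_\sigma=2$ for the four classes of index~$i$, and zeros elsewhere. Let $e_\sigma$ be the unit vector of~$x_\sigma$. Changing the index of a window of $T_3$ gives $t_i-t_{i'}$. Changing the label of the window of $u_1$ in $T^*$ gives $t_i-t_{i'}+e_\sigma-e_{\sigma'}$, where $\sigma,\sigma'$ are any classes of one color and $i,i'$ are their indices.

Modulo these differences as well, a balanced vector is determined by the total number $w$ of windows and the total number $c$ of cross links. For $T_3$, $T_4$ and $T^*$ the pair $(w,c)$ equals $(9,36)$, $(16,64)$ and $(18,76)$. These pairs generate $\Z\times4\Z$.
\end{proof}

\subsubsection{Densities}

Let $\mathbf c_0$ be the vector with entry $1$ for each window type, $1/2$ for each link type with two different classes, and $1/4$ for each link type with equal classes. Under (K1) we have $\mathbf c(G)/N^2\to\mathbf c_0$.

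\begin{lem}
\label{lreg}
If $d$ is large enough, then $\mathbf c_0=\sum_{H\in\cal H}\lambda_H\mathbf c(H)$ with all $\lambda_H>0$.
\end{lem}

\begin{proof}
Let a member of $\cal H$ have $w$ windows, $c$ cross links, and $m$ inner links with ends of equal index. Since every excess is~1, it has $c+2w$ inner links in all. Average its count vector over all permutations of the indices, over the interchange of colors (with reversal of the orientation), and over independent interchanges of the parities in the windows.

Each link joins two different windows, so the parities of its ends become independent and uniform. Therefore the average equals $L(w,c,m)$ for a linear map~$L$ that does not depend on the patch. The vector $\mathbf c_0$ has the same symmetries. Its entries sum to $k$ on window types, to $2k(k-1)$ on cross types and to $2k^2$ on inner types, of which $2k$ falls on equal indices. Hence $\mathbf c_0=kL(1,2k-2,2)$.

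Give the windows of $T_4$ different indices. Its triple is then proportional to $(1,4,0)$.

By lemma~\ref{lcomp}, the patch $P^*$ has $w=O(2^d)$ and $c=d2^{d-1}+O(2^d)$. We label it in two ways, using remark~\ref{rlab}. First let the index of a vertex of the cube encode the sum of its odd-numbered coordinates and the sum of its even-numbered coordinates, both modulo~2. The four vertices of a face get four different indices, so $m=O(2^d)$. Next let the index encode just the color. Then $m=d2^{d-1}+O(2^d)$. After division by $d2^{d-1}$, these two triples tend to $(0,1,0)$ and $(0,1,1)$ as $d\to\infty$. We have
$$(1,2k-2,2)=(1,4,0)+(2k-8)(0,1,0)+2(0,1,1),$$
and the three vectors on the right are linearly independent. So for large $d$ the vector $(1,2k-2,2)$ lies in the interior of the cone spanned by the triples of~$\cal H$.

The sum of all $\mathbf c(H)$ does not change under averaging, so it lies in the image of~$L$. Subtract a small positive multiple of this sum from~$\mathbf c_0$. The difference is still a nonnegative combination of averaged count vectors, and the lemma follows.
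\end{proof}

\subsection{The end of the construction}

To get an orientable quadrangulation, put $\gamma=0$. To get a nonorientable one, take $\gamma\in\{1,2\}$. In both cases we can have $\gamma\equiv f-n\pmod2$. Place the patch $P_0$ by lemma~\ref{lhub}. Delete from $\Gamma$ the edges of the frame and the images of the links of~$P_0$. The hubs become isolated, and we delete them too. Call the result~$\Gamma'$.

Let $w_s(v)$ be the number of faces of kind $s$ at $v$ that are not used by~$P_0$. The frame has equally many edges and faces at~$v$, and each preimage of $v$ in $P_0$ has excess~1. Hence
$$\ex_{\Gamma'}(v)=w_1(v)+w_2(v).$$
The number of edges of the frame is divisible by~4, and the number $h$ of hubs has the parity of~$n$. By~(\ref{epar}), the number of cross edges of $\Gamma'$ is congruent to $2(f-h-\gamma)\equiv0$ modulo~4.

We shall divide $\Gamma'$ into two simple graphs $G_1$ and $G_2$ such that $G_s$ contains no pair of~$M_s$. We then regard $G_s$ as a typed graph whose vertices are the pairs of $M_s$, with the unused faces of kind~$s$ as its edges of window types.

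\begin{lem}
\label{lsplit}
The division can be chosen so that, for $s=1,2$, the typed graph $G_s$ satisfies {\rm (K1)}, its number of cross links is divisible by~$4$, and $\ex_{G_s}(v)=w_s(v)$ for all~$v$.
\end{lem}

\begin{proof}
Give one copy of each double edge to each graph, and give the edges of $\Gamma'$ lying in $M_s$ to~$G_{3-s}$. These rules do not conflict, because a double edge joins different indices. Call the other edges {\it ordinary}, and distribute them by independent fair coins.

At each vertex, all but $O(\sqrt n)$ of the pairs having a link type are ordinary edges, and all but $O(\sqrt n)$ of the faces are unused. By Chernoff's inequality we can fix an outcome in which both graphs satisfy (K1) and all the errors
$$\varepsilon(v)=\ex_{G_1}(v)-w_1(v)$$
are $O(n^{0.6})$. Condition (K1) survives any change of $o(n)$ edges at each vertex.

Move at most three ordinary cross edges so that $G_1$ has a multiple of~4 of cross edges. Now the sum of the errors over each color is even: an inner edge and a face each contribute an even number, and the number of cross edges is even. Split the errors into units $\pm1$, and pair the units within each color. There are $O(n^{1.6})$ pairs.

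Let two paired units lie at $u$ and~$v$. If their signs differ, take a path $uzv$. If their signs agree, take a path $uzz'v$, which is a triangle when $u=v$. The path should consist of ordinary inner edges lying alternately in $G_1$ and $G_2$. Its first edge should be in $G_1$ exactly when the unit at $u$ is positive. Moving every edge of the path to the other graph cancels the two units and changes no other error.

Do this for all the pairs in turn, choosing $z$ and $z'$ among the vertices that have served as middle vertices fewer than $n^{0.7}$ times. Only $O(n^{0.9})$ vertices are excluded, and only $O(n^{0.7})$ edges change at each vertex. So (K1) holds throughout and supplies the required paths.

At the end $G_1$ has all the stated properties. Then $G_2$ has them too, by the properties of $\Gamma'$ noted above.
\end{proof}

By lemma~\ref{lsplit}, the count vector and all degree vectors of $G_s$ are balanced. Lemmas~\ref{ldiv} and~\ref{lreg} now give (K3) and (K2). By theorem~\ref{tk}, for large $n$ each $G_s$ decomposes into copies of members of~$\cal H$. Such a copy is a placement of kind~$s$ of an oriented patch without hubs.

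These placements and the placement of $P_0$ use every face of the frame once, and every edge of $\Gamma$ outside the frame once. Lemma~\ref{lglue} gives a complete quadrangulation with $f$ faces, which is orientable exactly when $\gamma=0$.

This proves theorem~\ref{quad}, and with it theorem~\ref{main}.

\section{\bf On embeddings of complete graphs}

Apply theorem~\ref{quad} with $n=2m+1$ and $f=m(m+1)/2$. The quadrangulation $Q$ has $\binom{m+1}2$ black diagonals, so the graph of $M(Q)$ is $K_{m+1}$. The graph of $Q$ is $K_{m+1,m}$, so every face of $M(Q)$ passes through every vertex exactly once. Thus, {\sf for large $m$ the graph $K_{m+1}$ has a nonorientable embedding in which every face is bounded by a Hamilton cycle and any two faces have a common edge.} For $m\equiv1,2\pmod4$ it also has an orientable embedding with these properties. For the other values of $m$ this is excluded by Euler's formula.

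Nonorientable embeddings with Hamilton faces, without the condition on common edges, were constructed by Ellingham and Stephens~\cite{ES}. They also showed that $K_9-E(K_4)$ does not embed in the surface of Euler genus~3. By the proof of lemma~\ref{lclique}, no map $M$ on this surface has $K_9\subseteq C(M)$, although $\beta(3)=9$. So some restriction on $g$ in item~2 of theorem~\ref{main} is necessary. Our proof gives no explicit value of $g_0$, and it leaves open the exact value of $\chi_{vf}(S)$ on the finitely many surfaces of smaller genus.

\end{document}
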